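# A Krull–Akizuki theorem without chain conditions, and the normalization of divisorial domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be a commutative ring such that $I/MI$ is finite-dimensional for every ideal $I$ and every maximal ideal $M$. We prove that $\dim R[X_1,\dots,X_n]=\dim R+n$, and that the same holds for every finitely generated $R$-algebra. This unifies the theorems of Krull for Noetherian rings and of Seidenberg for Prüfer domains, and extends them to all divisorial domains and all linearly compact rings. Heinzer asked in 1968 whether a divisorial domain has Prüfer integral closure, and Tran recently gave a two-dimensional counterexample. We prove that the answer is yes in dimension one, and we give an exact criterion in every dimension.

## 1. Introduction

Rings are commutative with identity, and local rings need not be Noetherian. For a domain $R$, let $R'$ be its integral closure and $R^*$ its complete integral closure. A domain is *divisorial* if $I=(R:(R:I))$ for every nonzero ideal $I$.

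Barucci, Gabelli and Roitman [BGR] studied how divisorial ideals control $R^*$, with particular attention to one-dimensional domains. The corresponding classical problem for $R'$ is Heinzer's question [He], restated in [GHP, Question 3.7]: *is the integral closure of a divisorial domain a Prüfer domain?*

### Previous results

The answer is yes for integrally closed and for Noetherian divisorial domains [He]. Tran [Tr] recently constructed a two-dimensional divisorial domain with integral closure $k[[x,y]]$, so the answer is no in general.

The recent results in dimension one are also negative. Tran, Vo and Nguyen [TVN] constructed a one-dimensional coherent domain with non-Prüfer integral closure, and Kim [Ki] showed that all its nonzero *finitely generated* ideals are divisorial. These papers do not decide Heinzer's question in dimension one.

The question is tied to dimension theory. Seidenberg [S1, Theorem 8] proved that a one-dimensional domain $R$ has Prüfer integral closure if and only if $\dim R[X]=2$. In general, $\dim R[X]$ can take any value from $\dim R+1$ to $2\dim R+1$ [S2]. The two classical cases of the formula $\dim R[X_1,\dots,X_n]=\dim R+n$ are Noetherian rings [Kr] and Prüfer domains [S2]; see also [MM]. Their proofs are different.

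### New results

We show that one elementary condition is enough:

> **(F)** $\dim_{R/M} I/MI<\infty$ for every ideal $I$ and every maximal ideal $M$ of $R$.

No uniform bound is assumed. Noetherian rings and Prüfer domains satisfy (F). So do linearly compact rings and rings with Gabriel–Rentschler Krull dimension, since these two properties pass to subquotient modules and fail for infinite-dimensional vector spaces.

An algebra is *essentially of finite type* if it is a localization of a finitely generated algebra.

**Theorem A.** *Let $A$ be a one-dimensional domain, essentially of finite type over a ring satisfying* (F). *Every valuation overring $V\neq\operatorname{Frac}A$ has rank one, and its residue field is a finite extension of the residue field of its center on $A$. Consequently $A'$ is Prüfer and $A^*=A'$.*

**Theorem B.** *Let $B$ be essentially of finite type over a ring satisfying* (F). *For every prime $Q$ of $B$ and every $n$,*
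$$\operatorname{ht}Q[X_1,\dots,X_n]=\operatorname{ht}Q,\qquad \dim B[X_1,\dots,X_n]=\dim B+n .$$
*If $B$ is a domain, every overring of $B$ has dimension at most $\dim B$.*

**Theorem C.** *For a domain $R$ satisfying* (F), *of any dimension, the following are equivalent.*

1. *$R'$ is Prüfer.*
2. *For every maximal ideal $M$ and all $a,b\in R_M$, the ideal $(a,b)R_M$ has the same radical as a principal ideal.*

*These conditions hold if no maximal ideal contains infinitely many pairwise incomparable primes.*

Divisorial domains satisfy (F), by Lemma 2.3. We therefore obtain the following.

**Corollary D.** *Let $R$ be a divisorial domain.*

1. *If $\dim R=1$, then $R'=R^*$ is a Prüfer domain.*
2. *In general, $R'$ is Prüfer exactly when condition (2) of Theorem C holds.*
3. *Always $\dim R[X_1,\dots,X_n]=\dim R+n$, and the valuative dimension of $R$ equals $\dim R$.*

Thus Tran's counterexample has the least possible dimension, and every counterexample has an infinite antichain of primes. The dimension formula, which would have followed from a positive answer to Heinzer's question, holds without exception. By [TVN] and [Ki], all three statements fail if only finitely generated ideals are assumed divisorial.

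In Section 7 we also answer the two questions left open in [BGR].

### Method

We compare growth rates of lengths, as in the classical Krull–Akizuki theorem. Composition length is useless when the maximal ideal contains elements of arbitrarily small value. In that case we use a real-valued length, modelled on the one of Northcott and Reufel for valuation rings [NR]. The main work, in Section 3, is to prove that (F) forces this length to be finite where we need it. The count over boxes of monomials in Section 4 is in the spirit of algebraic entropy [SVV].

## 2. Quotient finite-dimensional modules

A family of elements of a module is *irredundant* if no member lies in the submodule generated by the others. Call a module *q.f.d.* if it has no infinite irredundant family. This is equivalent to all its quotients having finite Goldie dimension, the condition studied in [Ca]. A ring is q.f.d. if it is so as a module over itself.

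Subquotients of q.f.d. modules are q.f.d. Quotients and localizations of q.f.d. rings are q.f.d., as one sees by lifting an irredundant family or clearing its denominators. A q.f.d. vector space is finite-dimensional.

For a submodule $N$ and an element $m$, write $(N:_Rm)=\{c\in R: cm\in N\}$.

**Lemma 2.1.** (a) *If $R$ satisfies* (F), *then $R_P$ is q.f.d. for every prime $P$.*

(b) *Every ideal of a q.f.d. ring has finitely many minimal primes.*

*Proof.* (a) It suffices to treat a maximal ideal $M$. Since $I_M/MI_M=I/MI$, we may assume $R$ is local. An irredundant family generating an ideal $I$ is then linearly independent in $I/MI$, so it is finite.

(b) It suffices to treat the zero ideal of a reduced ring $R$. Call an ideal *big* if infinitely many minimal primes fail to contain it. Given a big ideal $H$, choose distinct minimal primes $P,P'$ not containing $H$, and choose $a\in(H\cap P)\setminus P'$.

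A minimal prime containing $a$ does not contain $\operatorname{ann}a$. Hence $aR$ and $H\cap\operatorname{ann}a$ are nonzero subideals of $H$, and at least one is big. Their intersection is zero. If $R$ were big, iteration would give an infinite direct sum of nonzero ideals. ∎

The next lemma will be used four times.

**Lemma 2.2.** *Let $\mathcal L$ be a class of modules closed under isomorphism, and let $N\in\mathcal L$ be q.f.d. Then $N$ has a subquotient $C\in\mathcal L$ such that, for all submodules $U,W$ of $C$,*
$$U/(U\cap W)\in\mathcal L\ \Longrightarrow\ W\subseteq U. \tag{2.1}$$

*Proof.* Suppose not. Start with $N_0=N$ and $Z_0=0$. Given a subquotient $N_j/Z_j\in\mathcal L$, there are submodules $U_j,W_j$ between $Z_j$ and $N_j$ with $U_j/(U_j\cap W_j)\in\mathcal L$, and an element $b_j\in W_j\setminus U_j$. Put $N_{j+1}=U_j$ and $Z_{j+1}=U_j\cap W_j$.

The family $(b_j)$ is not irredundant, so there is a finite relation $\sum r_ib_i=0$ with some $r_n=1$. Put $\sigma_j=\sum_{i\le j}r_ib_i$, with $\sigma_{-1}=0$.

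We claim that $\sigma_j\in Z_{j+1}$. Inductively $\sigma_{j-1}\in Z_j\subseteq W_j$, so $\sigma_j\in W_j$. Also $\sigma_j=-\sum_{i>j}r_ib_i\in U_j$. This proves the claim. Now $b_n=\sigma_n-\sigma_{n-1}\in Z_{n+1}\subseteq U_n$, a contradiction. ∎

We call such a $C$ *critical* for $\mathcal L$. Implication (2.1) passes to all subquotients of $C$. In particular, if $R/H$ is isomorphic to a subquotient of $C$, then for $a,b\in R$,
$$R/(bR+H:_Ra)\in\mathcal L\ \Longrightarrow\ b\in aR+H. \tag{2.2}$$

For divisorial domains, the next lemma is a form of the AB-5* property in [Ba]. Our proof also covers domains with an $m$-canonical ideal in the sense of [HHP], so Corollary D holds for those domains too.

**Lemma 2.3.** *Let $R$ be a domain with a nonzero ideal $\omega$ such that $(\omega:(\omega:I))=I$ for every nonzero ideal $I$. Then $R$ satisfies* (F).

*Proof.* Write $I^\#=(\omega:I)$. By scaling, $I^{\#\#}=I$ for all nonzero fractional ideals. Suppose $e_1,e_2,\dots\in I$ are linearly independent modulo $MI$. Then $R$ is not a field, so $MI\ne0$. Put
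$$W_n=MI+\sum_{i\ge n}Re_i,\qquad H=MI+\sum_iR(e_i-e_{i+1}).$$
Then $\bigcap W_n=MI$ and $H+W_n=W_1\neq H$.

The fractional ideal $U=\bigcup W_n^\#\subseteq(MI)^\#$ has $U^\#=\bigcap W_n=MI$. Hence $U=(MI)^\#\supseteq H^\#$, and
$$H^\#=\bigcup_n(H^\#\cap W_n^\#)=\bigcup_n(H+W_n)^\#=W_1^\#.$$
This gives $H=W_1$, a contradiction. ∎

## 3. A length function attached to a valuation

In Sections 3 and 4, $(R,M,k)$ is a local q.f.d. domain contained in a field $K$. We fix a valuation $v:K\to\mathbb R\cup\{\infty\}$ with $v\ge0$ on $R$ and $v>0$ on $M$. Its residue field $k(v)$ contains $k$, and bars denote residues. For an ideal $I$ of $R$ and a real number $\rho>0$, put
$$v(I)=\inf_{a\in I}v(a),\qquad \mathfrak a_\rho=\{a\in R:v(a)\ge\rho\}.$$
A *length function* assigns to each $R$-module an element of $[0,\infty]$, vanishes on $0$, and is additive on short exact sequences.

**Proposition 3.1.** *There are a length function $\ell$, a finitely generated ideal $J\subseteq M$, a real number $\delta>0$, and a finite extension $L$ of $k$ inside $k(v)$, such that:*

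* **(P1)** $0<\ell(R/\mathfrak a_\delta)<\infty$.
* **(P2)** $\sup_\rho\ell\big(R/(J^q+\mathfrak a_\rho)\big)<\infty$ *for each $q\ge1$.*
* **(P3)** *If $a,b\in R$ and $v(a)=v(b)<\delta$, then $\overline{a/b}\in L$.*

*Proof when $v(M)>0$.* Let $\ell$ be composition length, $L=k$, and $\delta=\min(1,v(M))$. Then $\mathfrak a_\delta=M$, so (P1) and (P3) hold.

Choose a finitely generated $J$ with $M=J+M^2$. The maximal ideal of $R/\mathfrak a_\rho$ is nilpotent, so it is generated by $J$. Thus $R/(J^q+\mathfrak a_\rho)$ is a quotient of $R/M^q$. This module has finite length because each $M^i/M^{i+1}$ is finite-dimensional. ∎

**For the rest of this section assume $v(M)=0$.** For an $R$-module $N$ define
$$\lambda(N)=\sup\ \sum_{i=1}^p v\big((Rm_1+\dots+Rm_{i-1}:_Rm_i)\big),$$
where the supremum is over all finite sequences $m_1,\dots,m_p$ in $N$. Clearly $\lambda(0)=0$ and $\lambda(R/I)\ge v(I)$.

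**Lemma 3.2.** *$\lambda$ is a length function.*

*Proof.* Let $N'\subseteq N$. Follow a sequence in $N'$ by lifts of a sequence in $N/N'$. The colon ideals of the lifts are contained in the corresponding colon ideals for $N/N'$. Hence $\lambda(N)\ge\lambda(N')+\lambda(N/N')$.

For the reverse inequality we may assume $\lambda(N/N')<\infty$. Given $m_1,\dots,m_p\in N$, put
$$N_i=Rm_1+\dots+Rm_i,\qquad I_i=(N_{i-1}:_Rm_i),\qquad I_i''=(N_{i-1}+N':_Rm_i).$$
Then $\sum v(I_i'')\le\lambda(N/N')$.

Fix $\varepsilon>0$. Choose $c_i\in I_i''$ with $v(c_i)\le v(I''_i)+\varepsilon$, and choose $m_i'\in N'$ with $m_i'\equiv c_im_i\pmod{N_{i-1}}$. Note that $m_i'\in N_i$. Therefore the ideal $I_i'=(Rm_1'+\dots+Rm_{i-1}':_Rm_i')$ satisfies $c_iI_i'\subseteq I_i$. It follows that
$$\sum v(I_i)\le\sum v(I_i')+\sum v(c_i)\le\lambda(N')+\lambda(N/N')+p\varepsilon .$$
Let $\varepsilon\to0$. ∎

**Lemma 3.3.** *There are $\delta>0$ and a finite extension $L$ of $k$ in $k(v)$ such that $\lambda(R/\mathfrak a_\delta)=\delta$ and* (P3) *holds.*

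*Proof.* Apply Lemma 2.2 to $R$ and the class of modules with $\lambda>0$. The critical module has a cyclic subquotient $R/I$ with $v(I)>0$. So it has a subquotient $R/H$ with $H=\mathfrak a_\eta$ for some $\eta>0$. By (2.2),
$$v\big((bR+H:_Ra)\big)>0\ \Longrightarrow\ b\in aR+H. \tag{3.1}$$
Choose $y\in M$ with $v(y)<\eta$, and put $\delta=v(y)$.

*The length.* We have $\lambda(R/\mathfrak a_\delta)\ge v(\mathfrak a_\delta)=\delta$. For the upper bound, let $m_1,\dots,m_p\in R$ and put
$$I_i=(\mathfrak a_\delta+Rm_1+\dots+Rm_{i-1}:_Rm_i).$$
We must show that $\sum v(I_i)\le\delta$. Deleting the terms with $v(I_i)=0$ can only shrink the remaining colon ideals, so we may assume all $v(I_i)>0$.

Put $m_0=y$. Since $(Rm_{i-1}+H:_Rm_i)\subseteq I_i$, implication (3.1) gives $c_i\in R$ with $m_{i-1}\equiv c_im_i\pmod H$. Necessarily $c_i\in I_i$. Now $y\equiv c_1\cdots c_pm_p\pmod H$ and $v(y)<\eta$, so
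$$\delta=v(c_1\cdots c_pm_p)\ge\sum v(I_i).$$

*The field.* The $k$-subspace $E=\{\overline{z/y}:z\in\mathfrak a_\delta\}$ of $k(v)$ contains $1$. It is a quotient of $\mathfrak a_\delta$, so it is finite-dimensional. Thus $L=\{\xi\in k(v):\xi E\subseteq E\}$ is a $k$-algebra contained in $E$, and hence a finite field extension of $k$.

Suppose $v(a)=v(b)<\delta$, and let $z\in\mathfrak a_\delta$. Then $v\big((zR+H:_Rb)\big)\ge\delta-v(b)>0$. By (3.1), $z\equiv bc\pmod H$ for some $c\in R$. So $v(ac)=v(bc)\ge\delta$, and
$$\overline{a/b}\cdot\overline{z/y}=\overline{ac/y}\in E .$$
Hence $\overline{a/b}\in L$. ∎

**Lemma 3.4.** *If $I$ is an ideal with $v(\sqrt I)=0$, then $\lambda(R/I)<\infty$.*

*Proof.* Suppose not. Let $C$ be a subquotient of $R/I$ that is critical for the class of modules with $\lambda=\infty$.

Let $D$ be any subquotient of $C$ with $\lambda(D)=\infty$. For $y\in\sqrt I$, write $D[y]$ for the kernel of $y$ on $D$. The element $y$ acts nilpotently on $D$. Each $y^iD/y^{i+1}D$ is a quotient of $D/yD$, and each $D[y^{i+1}]/D[y^i]$ embeds in $D[y]$. Hence
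$$\lambda(D/yD)=\lambda(D[y])=\infty. \tag{3.2}$$
We claim that
$$d\in D,\quad v(\operatorname{ann}d)>0\ \Longrightarrow\ \lambda(Rd)=\infty. \tag{3.3}$$
Indeed, choose $y\in\sqrt I$ with $v(y)<v(\operatorname{ann}d)$. Then $Rd\not\subseteq D[y]$, so (2.1) gives $\lambda\big(D[y]/(D[y]\cap Rd)\big)<\infty$. By (3.2), $\lambda(D[y]\cap Rd)=\infty$, which proves the claim.

Since $\lambda(C)>0$, some $a\in C$ has $v(\operatorname{ann}a)>0$. Choose $y\in\sqrt I$ with $v(y)<v(\operatorname{ann}a)$. With $\delta$ as in Lemma 3.3, choose
$$0<\varepsilon\le\min\{\delta,\ v(\operatorname{ann}a)-v(y)\}.$$
Then $\operatorname{ann}(ya)\subseteq\mathfrak a_\varepsilon$.

By (3.3), $\lambda(Ra)=\infty$, and then $\lambda(Ra/Rya)=\infty$ by (3.2). Therefore $D=Ra/\mathfrak a_\varepsilon ya$ has $\lambda(D)=\infty$. The image of $ya$ in $D$ has annihilator $\mathfrak a_\varepsilon$, so (3.3) gives $\lambda(R/\mathfrak a_\varepsilon)=\infty$. But $R/\mathfrak a_\varepsilon$ is a quotient of $R/\mathfrak a_\delta$. This contradicts Lemma 3.3. ∎

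**Lemma 3.5.** *There is a finitely generated ideal $J\subseteq M$ with $v(\sqrt J)=0$.*

*Proof.* Call an ideal $I$ *bad* if $v(\sqrt{I+J})>0$ for every finitely generated $J\subseteq M$. Subideals of bad ideals are bad. If $I$ is bad, so is $I+yR$ for every $y\in M$.

Every bad ideal $I$ lies in a bad prime. To see this, let $P_1,\dots,P_s$ be its minimal primes (Lemma 2.1). If none is bad, a single finitely generated $J\subseteq M$ has $v(\sqrt{P_i+J})=0$ for all $i$. Since $\prod_i\sqrt{P_i+J}\subseteq\sqrt{I+J}$, this contradicts the badness of $I$.

Suppose the lemma fails, so that $0$ is bad. Apply Lemma 2.2 to the class of modules isomorphic to $R/I$ with $I$ bad. Let $R/I$ be critical, and choose in turn:

* a bad prime $P\supseteq I$;
* an element $y\in M$ with $v(y)<v(P)$;
* a bad prime $P'\supseteq P+yR$;
* an element $z\in M$ with $v(z)<v(P')$.

Since $z\notin P'$, the ideal $(yR+P:_Rz^n)$ lies in $P'$ and is therefore bad. By (2.2), $y\in z^nR+P$ for every $n$. So $v(y)\ge\min\{nv(z),v(P)\}$, which is false for large $n$. ∎

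*Proof of Proposition 3.1 when $v(M)=0$.* Take $\ell=\lambda$, take $\delta$ and $L$ from Lemma 3.3, and take $J$ from Lemma 3.5. Then (P1) and (P3) hold. Lemma 3.4 gives $\lambda(R/J^q)<\infty$, and (P2) follows. ∎

## 4. The counting argument

Keep $\ell,J,\delta,L$ as in Proposition 3.1.

**Proposition 4.1.** *Let $A\supseteq R$ be a domain with fraction field $K$, with $v\geq 0$ on $A$. Let $t_1,\dots,t_r\in A$, where $r\ge0$, be such that $f(t)$ is a unit of $A$ for every $f\in R[T_1,\dots,T_r]\setminus M[T_1,\dots,T_r]$. Let $S\subseteq A$ be the resulting image of $R[T]_{M[T]}$.*

*Suppose that $0\ne x\in A$ satisfies $v(x)>0$ and $J\subseteq\sqrt{xA}$, and that $A/xA$ is a finitely generated $S$-module. Then $k(v)$ is a finite extension of $k(\bar t_1,\dots,\bar t_r)$.*

*Proof.* The residues $\bar t_i$ are algebraically independent over $k$, hence over $L$. Replacing $x$ by a power preserves the hypotheses, so we may assume $\gamma:=v(x)\ge\delta$.

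Choose $q$ with $J^q\subseteq xA$, and choose $e_1,\dots,e_s\in A$ generating $A/xA$ over $S$. Put
$$\varepsilon=\ell(R/\mathfrak a_\delta),\qquad C=\sup_\rho\ell\big(R/(J^q+\mathfrak a_\rho)\big).$$
Let $\xi_1,\dots,\xi_d\in k(v)$ be linearly independent over $L(\bar t)$. It suffices to show that $d\le Cs/\varepsilon$.

Write $\xi_i=\overline{a_i/a_0}$ with $a_0,\dots,a_d\in A$. Choose an integer $n_0\ge v(a_0)/\gamma$. Fix $n>n_0$, and put
$$\tilde A=A/\{a\in A:v(a)\ge n\gamma\}.$$
For an integer $N\ge1$, let $G_N$ be the $R$-submodule of $\tilde A$ generated by the elements
$$t^\beta x^ja_i\qquad(\beta\in\{0,\dots,N-1\}^r,\quad 0\le j<n-n_0,\quad 1\le i\le d). \tag{4.1}$$
We bound $\ell(G_N)$ from both sides.

*Lower bound.* List the elements (4.1) in order of decreasing $j$. We claim that the annihilator of each, modulo its predecessors, lies in $\mathfrak a_\delta$.

Consider a relation in $\tilde A$ involving only exponents of $x$ that are at least $j$. Let $c_{\beta i}\in R$ be the coefficients of the terms with exponent exactly $j$. Since $v(x^ja_0)+\gamma\le n\gamma$, division by $x^ja_0$ gives
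$$v\Big(\sum_{\beta,i}c_{\beta i}\,t^\beta a_i/a_0\Big)\ge\gamma\ge\delta .$$
Suppose some $c_{\beta i}$ has value less than $\delta$. Divide by a coefficient of least value and take residues. By (P3), we get a nontrivial $L$-linear relation among the elements $\bar t^\beta\xi_i$, which is impossible. This proves the claim.

Each factor of the resulting filtration of $G_N$ therefore maps onto $R/\mathfrak a_\delta$. So
$$\ell(G_N)\ge\varepsilon\, d\,(n-n_0)N^r. \tag{4.2}$$

*Upper bound.* Since $x^n\tilde A=0$, the $m=sn$ elements $x^je_l$ with $0\le j<n$ generate $\tilde A$ over $S$. List them as $g_1,\dots,g_m$ in order of decreasing $j$. As $J^q\subseteq xA$, we have $J^qg_i\subseteq\sum_{h<i}Sg_h$.

The ideal $J^q$ is finitely generated. So finitely many coefficients from $S$ suffice to express these inclusions and to express the elements $x^ja_i$ of (4.1) in terms of the $g_h$. Let $f\in R[t]$ be a common denominator of these coefficients that is a unit of $S$.

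Replace each $g_i$ by $f^{-(m+1-i)}g_i$. All the coefficients then lie in $R[t]$. Choose $c$ such that they are represented by polynomials of degree at most $c$ in each variable. The number $c$ may depend on $n$, but it does not depend on $N$.

Let $H_N$ be the $R$-submodule of $\tilde A$ generated by the elements $t^\beta g_i$ with
$$0\le\beta_1,\dots,\beta_r<N+c(m+1-i).$$
Then $G_N\subseteq H_N$. Moreover, $J^q$ sends each of these generators into the $R$-span of the generators with smaller index $i$. Hence $H_N$ has a filtration with at most $m(N+cm)^r$ cyclic factors, each killed by $J^q+\mathfrak a_{n\gamma}$. Therefore
$$\ell(G_N)\le C\,sn\,(N+csn)^r. \tag{4.3}$$

Compare (4.2) with (4.3), divide by $N^r$, and let $N\to\infty$. This gives $\varepsilon d(n-n_0)\le Csn$. Letting $n\to\infty$ gives $d\le Cs/\varepsilon$. ∎

## 5. Proofs of Theorems A and B

Write $\kappa(P)$ for the residue field at a prime $P$. For a domain $R$ and $u\in\operatorname{Frac}R$, let $\mathfrak c(u)$ be the ideal generated by the coefficients of all polynomials in $R[X]$ that vanish at $u$. This ideal is nonzero, and its formation commutes with localization. The following facts are standard.

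**Lemma 5.1.** (a) *A prime $P$ contains $\mathfrak c(u)$ if and only if some valuation overring with center $P$ contains $u$, with the residue of $u$ transcendental over $\kappa(P)$.*

(b) *$R'$ is Prüfer if and only if $\mathfrak c(u)=R$ for all $u$.*

*Proof.* (a) If $\mathfrak c(u)\subseteq P$, then $R[u]/PR[u]\cong(R/P)[X]$. Take a valuation overring dominating $R[u]_{PR[u]}$. The converse follows by reducing polynomial relations.

(b) If $R'$ is Prüfer, every valuation overring is a localization of $R'$. Its residue field is then algebraic over that of its center on $R$, and (a) applies.

Conversely, suppose all $\mathfrak c(u)=R$, and let $N$ be a maximal ideal of $R'$. Every $u\neq0$ is a root of a polynomial over the integrally closed local domain $R'_N$ having a unit coefficient. By the $u,u^{-1}$ lemma [Ka, Theorem 67], $u$ or $u^{-1}$ lies in $R'_N$. ∎

**Proof of Theorem A.** The center of $V$ is nonzero. After localizing there, we may assume that $V$ dominates the one-dimensional local domain $(A,\mathfrak n,\kappa)$.

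Replace the base ring by its image in $A$, localized at the contraction of $\mathfrak n$. By Lemma 2.1, this is a local q.f.d. domain $(R,M,k)$. The ring $A$ dominates $R$ and is a localization of some $R[z_1,\dots,z_p]$.

Choose $0\ne x\in\mathfrak n$ and put $\mathfrak q=\sqrt{xV}$. The largest prime of $V$ not containing $x$ is $\bigcap_jx^jV$. It contracts to zero in $A$, so it is zero. Thus $V_{\mathfrak q}$ has rank one and dominates $A$. Let $v$ be a real valuation defining it.

Let $t_1,\dots,t_r\in A$ lift a transcendence basis of $\kappa/k$, and form $S$ as in Proposition 4.1. The field $\kappa$ is algebraic over the residue field of $S$, and $\mathfrak n/xA$ is a nil ideal. So $A/xA$ is integral over $S$.

The image $A_1$ of $S[z_1,\dots,z_p]$ in $A/xA$ is therefore a finitely generated $S$-module. The ring $A/xA$ is generated over $A_1$ by inverses of elements of $A_1$. Such an inverse is integral over $A_1$, so it lies in $A_1$. Hence $A/xA=A_1$.

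Also $J\subseteq M\subseteq\sqrt{xA}$. Proposition 4.1 now shows that $k(v)$ is finite over $k(\bar t)$, hence over $\kappa$. The valuation ring $V/\mathfrak q$ of $k(v)$ contains $\kappa$, so it is a field. Thus $V=V_{\mathfrak q}$, and the first assertion is proved.

Return to the original ring $A$. Lemma 5.1 shows that $A'$ is Prüfer. As an intersection of rank one valuation rings, $A'$ is completely integrally closed. Therefore $A'\subseteq A^*\subseteq(A')^*=A'$. ∎

**Proof of Theorem B.** Let $P\subsetneq Q$ be adjacent primes of $B$, and put $A=(B/P)_{Q/P}$. By Theorem A, $A'$ is Prüfer. So $\dim A[X]=2$ by [S1, Theorem 8], and it follows that $P[X]\subsetneq Q[X]$ are adjacent. That is, $B$ is a *strong S-ring*.

In a strong S-ring, a prime $\mathfrak Q$ of $B[X]$ lying over $Q$ has height $\operatorname{ht}Q$ if $\mathfrak Q=Q[X]$, and height $\operatorname{ht}Q+1$ otherwise [Ka, Theorem 39]. (For infinite heights this is trivial.) This proves both formulas for $n=1$. The ring $B[X]$ is again essentially of finite type over the base ring, so induction proves them for all $n$.

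Now let $B$ be a domain. An overring $B[u_1,\dots,u_n]$ is the quotient of $B[X_1,\dots,X_n]$ by a prime of height $n$, so its dimension is at most $\dim B$. A finite chain of primes in any overring remains strict in some overring of this form. ∎

## 6. Proof of Theorem C

**(1) ⇒ (2).** We may assume that $(R,M,k)$ is local and $a,b\neq0$. By Lemma 5.1 applied to $a/b$, there is a form $\Phi\in R[X,Y]$ with $\Phi(a,b)=0$ and nonzero reduction $\bar\Phi\in k[X,Y]$. Choose a form $\Psi$ of positive degree whose reduction is coprime to $\bar\Phi$.

For large $m$, the ideal $(\bar\Phi,\bar\Psi)$ contains all forms of degree $m$. By Nakayama's lemma, so does $(\Phi,\Psi)$. Hence $(a,b)^m\subseteq\Psi(a,b)R\subseteq(a,b)$.

**(2) ⇒ (1).** In each $R_M$, condition (2) extends by induction to all finitely generated ideals. It also passes to localizations and quotients.

Suppose $\mathfrak c(u)\neq R$ for some $u$. After localizing at a minimal prime of $\mathfrak c(u)$, we may assume that $(R,M,k)$ is a local q.f.d. domain and $\sqrt{\mathfrak c(u)}=M\ne0$.

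By Lemma 5.1, there is a valuation overring $V\ni u$ dominating $R$ in which $f(u)$ is a unit for every $f\in R[X]\setminus M[X]$. These properties persist when $V$ is localized at $\sqrt{MV}$. So we may assume that no nonmaximal prime of $V$ contains $M$.

For a nonmaximal prime $\mathfrak p$ of $V$, put $P=\mathfrak p\cap R$ and
$$W(\mathfrak p)=(V/\mathfrak p)\cap\kappa(P).$$
This is a valuation overring of $R/P$ dominating $R/P$. We claim that
$$\text{the residue field of }W(\mathfrak p)\text{ is not algebraic over }k. \tag{6.1}$$
Indeed, $\mathfrak c(u)\not\subseteq P$, so the image $u'$ of $u$ in $V/\mathfrak p$ is algebraic over $\kappa(P)$. The residue field of $(V/\mathfrak p)\cap\kappa(P)(u')$ is therefore finite over that of $W(\mathfrak p)$. It contains the residue of $u$, which is transcendental over $k$. This proves (6.1).

*Case 1: $V$ has a largest nonmaximal prime $\mathfrak p$.* Then $W(\mathfrak p)$ is defined by a real valuation $v$ of $\kappa(P)$. Let $J$ be the ideal given by Proposition 3.1 for $R/P$ and $v$. Choose $0\ne y\in M/P$.

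By (2), there is $x\in R/P$ with $\sqrt{(x)}=\sqrt{J+(y)}$. Then $x\ne0$ and $v(x)>0$. Proposition 4.1, with $A=R/P$ and $r=0$, shows that $k(v)$ is finite over $k$. This contradicts (6.1).

*Case 2: $V$ has no largest nonmaximal prime.* Apply Lemma 2.2 to $R$ and the class of modules isomorphic to $R/I$, where $I$ lies in some nonmaximal prime of $V$. Let $R/I$ be critical, with $I\subseteq\mathfrak p$ and $\mathfrak p$ nonmaximal. Put $P=\mathfrak p\cap R$, and choose $y\in M\setminus P$.

The prime $\mathfrak p'=\sqrt{yV}$ contains $\mathfrak p$. It is nonmaximal, since otherwise $\bigcap_jy^jV$ would be the largest nonmaximal prime. Put $P'=\mathfrak p'\cap R$.

For $z\in R\setminus P'$ we have $(yR+P:_Rz)\subseteq P'$, so $y\in zR+P$ by (2.2). Multiplication by $y$ therefore embeds $(R/P)_{P'}$ in $R/P$. Hence $(R/P)_{P'}$ is q.f.d. *as an $R$-module*.

The same then holds for its quotient $\kappa(P')$, for the submodule $W(\mathfrak p')$ of $\kappa(P')$, and for the residue field of $W(\mathfrak p')$. So that residue field is finite-dimensional over $k$. This contradicts (6.1).

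**The last assertion.** In $R_M$, Zorn's lemma shows that every prime not containing $(a,b)$ lies in a prime maximal with this property. These maximal members are pairwise incomparable, so by hypothesis there are finitely many. By prime avoidance, some $c\in(a,b)$ lies in none of them. Then $\sqrt{(c)}=\sqrt{(a,b)}$. ∎

Corollary D follows from Theorems A–C and Lemma 2.3 with $\omega=R$.

## 7. Two questions of Barucci, Gabelli and Roitman

A nonzero ideal $I$ is *strongly divisorial* if it is divisorial and $(R:I)=(I:I)$. A domain is completely integrally closed exactly when it has no proper strongly divisorial ideal.

It is shown in [BGR] that the absence of strongly divisorial *primes* is not enough. Two cases are left open there: RTP-domains, and one-dimensional seminormal domains. An *RTP-domain* is a domain in which $I(R:I)$ is radical for every nonzero noninvertible ideal $I$.

**Proposition 7.1.** *An RTP-domain without strongly divisorial primes is completely integrally closed.*

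*Proof.* Every nonzero nonmaximal prime of an RTP-domain is strongly divisorial ([FHP, Theorem 4.2.16], as quoted in [BGR]). So $\dim R\le1$.

Suppose $I$ is a proper strongly divisorial ideal. Then $I=I(R:I)$ is radical. Choose a maximal ideal $M\supseteq I$ and $0\ne y\in I$, and put $Q=y^2R_M\cap R$.

Since $\sqrt Q=M$, the RTP property gives $y\in Q(R:Q)$. Localizing at $M$, we find $s\in R\setminus M$ with $s/y\in(R:Q)$. For every maximal ideal $N\ne M$ we have $(R:Q)\subseteq R_N$. So $s$ lies in every such $N$ that contains $I$.

As $I$ is an intersection of maximal ideals, it follows that $M=(I:_Rs)=R\cap s^{-1}I$. This ideal is divisorial, and it satisfies $(R:M)=(M:M)$ by [BGR, Lemma 1.2]. This is a contradiction. ∎

**Proposition 7.2.** *There is a one-dimensional integrally closed, hence seminormal, domain that has no strongly divisorial prime and is not completely integrally closed.*

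*Proof.* The ring $T=\bigcup_n\mathbb C[t^{1/2^n}]$ is a one-dimensional Bézout domain, so it is completely integrally closed. Put $\mathfrak f=(t-1)T$. Then $T/\mathfrak f$ is the ring of locally constant complex functions on the Cantor set $\Omega=\varprojlim\mu_{2^n}(\mathbb C)$.

Let $R\subsetneq T$ be the preimage of the ring of $\overline{\mathbb Q}$-valued functions. Then $R$ is integrally closed. Since $\mathfrak f\subseteq R$, we have $R^*=T$.

The primes of $R$ containing $\mathfrak f$ are the maximal ideals $M_\zeta=\{g\in R:g(\zeta)=0\}$, for $\zeta\in\Omega$. Any other nonzero prime $P$ is contracted from a maximal ideal $N$ of $T$ with $N+\mathfrak f=T$. Then $R/P=T/N$ is a field. Hence $\dim R=1$.

Suppose $P$ is a strongly divisorial prime. Then $(R:P)=(P:P)\subseteq T$, so $P\supseteq(R:T)\supseteq\mathfrak f$. Thus $P=M_\zeta$ for some $\zeta$.

Let $f\in(R:P)$. For each $\eta\ne\zeta$ there is $g\in P$ with $g(\eta)=1$, and so $f(\eta)\in\overline{\mathbb Q}$. Since $f$ is locally constant and $\zeta$ is not isolated, $f\in R$. Therefore $(R:P)=R$, which is impossible for a proper divisorial ideal. ∎

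## References

* [BGR] V. Barucci, S. Gabelli, M. Roitman, *Complete integral closure and strongly divisorial prime ideals*, arXiv:math/0302223.
* [Ba] S. Bazzoni, *Divisorial domains*, Forum Math. 12 (2000), 397–419.
* [Ca] V. Camillo, *Modules whose quotients have finite Goldie dimension*, Pacific J. Math. 69 (1977).
* [FHP] M. Fontana, J. Huckaba, I. Papick, *Prüfer Domains*, Marcel Dekker, 1997.
* [GHP] S. Gabelli, E. Houston, G. Picozza, *w-Divisoriality in polynomial rings*, arXiv:0807.3299.
* [He] W. Heinzer, *Integral domains in which each non-zero ideal is divisorial*, Mathematika 15 (1968), 164–170.
* [HHP] W. Heinzer, J. Huckaba, I. Papick, *m-Canonical ideals in integral domains*, Comm. Algebra 26 (1998).
* [Ka] I. Kaplansky, *Commutative Rings*, revised edition, University of Chicago Press, 1974.
* [Ki] H. Kim, *Gorenstein Prüfer domains with non-Prüfer integral closure*, arXiv:2610.15444.
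* [Kr] W. Krull, *Jacobsonsche Ringe, Hilbertscher Nullstellensatz, Dimensionstheorie*, Math. Z. 54 (1951).
* [MM] S. Malik, J. Mott, *Strong S-domains*, J. Pure Appl. Algebra 28 (1983).
* [NR] D. G. Northcott, M. Reufel, *A generalization of the concept of length*, Quart. J. Math. Oxford 16 (1965).
* [SVV] L. Salce, P. Vámos, S. Virili, *Length functions, multiplicities and algebraic entropy*, Forum Math. 25 (2013).
* [S1] A. Seidenberg, *A note on the dimension theory of rings*, Pacific J. Math. 3 (1953), 505–512.
* [S2] A. Seidenberg, *On the dimension theory of rings II*, Pacific J. Math. 4 (1954).
* [Tr] V.-H. Tran, *A divisorial domain with non-Prüfer normalization*, arXiv:2611.11357.
* [TVN] V.-H. Tran, T. N. Vo, T. M. Nguyen, *A one-dimensional coherent domain with non-Prüfer integral closure*, arXiv:2609.21013.
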